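# Exact speed, shape and position of fronts of the time fractional generalized Burgers–Fisher equation using a weighted integral method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact propagation speed of the generalized Burgers–Fisher equation (GBF) with a Caputo time derivative, for every order, exponent and convection strength. The speed changes form at an explicit threshold. At and above it, every nonzero solution with a finite exponential moment converges to a single wave, whose position we find up to $o(1)$, including the constant term. The wave solves a Bernoulli equation with memory and is constructed by a convergent power series. Kinks obtained from the fractional traveling wave transformation are shown not to be solutions.

## 1 Introduction

Time fractional differential equations describe media with memory, such as porous and viscoelastic materials. A model which combines memory with convection, diffusion and reaction is the time fractional GBF

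$$\partial_t^\alpha u+\beta u^\delta u_x-u_{xx}=\gamma u(1-u^\delta),\qquad u(x,0)=u_0(x). \tag{1}$$

Here $0<\alpha<1$, $\gamma,\delta>0$ and $\beta\in\mathbb R$. The derivative is the Caputo, or modified Riemann–Liouville, derivative $\partial_t^\alpha u=\partial_tJ^{1-\alpha}(u-u_0)$, where $J^\alpha$ is the fractional integral.

Selvaraj, Swaminathan, Durga Devi and Krishnakumar [1] applied a generalization of Kudryashov's method [2] to Eq. (1). They obtained kinks whose position is proportional to $t^\alpha$. Their reduction to an ordinary differential equation needs a chain rule, which fails for this derivative [3].

For $\alpha=\gamma=\delta=1$, An, Henderson and Ryzhik [4] proved convergence to a wave for data steeper than that wave. They found a transition at $\beta=2$, where an exponential moment is conserved and the front lags by $\frac12\log t$. More general fluxes are treated in [5].

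For $\alpha<1$ and no convection, Ishii [6] constructed asymptotic traveling waves of the Fisher–KPP equation, and Kitamachi and Ishii [7] did so for bistable equations. Convergence to such waves has been proved for the Amari neural field model [8]. For the reaction–diffusion equations it is left open in [7, 8].

We prove this convergence for Eq. (1) at and above the transition, without any steepness or monotonicity assumption, and we compute the limiting shift from the data. We also find the speed for all $\beta$. Three ideas come from the theory for $\alpha=1$: the conserved moment [4], the use of an antiderivative to select the shift of a viscous shock [9], and the matching of a wave with a diffusive region [10].

Section 2 sets out the method and Section 3 applies it to prove the main theorems. Section 4, which does not depend on Section 3, constructs the wave. Section 5 concludes.

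## 2 Algorithm of the weighted integral method

Put $p=1+\delta$, $b=\beta/p$ and $g(u)=\gamma(u-u^p)$. Initial data are always Lipschitz functions $u_0:\mathbb R\to[0,1]$. We call $u_0$ *front-like* if $\liminf_{x\to-\infty}u_0>0$.

Let $BUC$ denote the bounded uniformly continuous functions of $x$. A *solution* is a function $u\in C([0,\infty);BUC)$ with $0\le u\le1$ and
$$u=u_0+J^\alpha\big(u_{xx}-\beta u^\delta u_x+g(u)\big).$$
We require $u_x,u_{xx}\in C((0,\infty);BUC)$, with $\|u_x\|_\infty$ bounded and $\|u_{xx}\|_\infty$ integrable near $t=0$.

### First step: the maximum principle

Extend $u$ by $u_0$ for $t<0$. For $\omega\ge0$ define

$$\mathcal D_\omega w=\lim_{\epsilon\downarrow0}\int_\epsilon^\infty\big(w(x,t)-w(x,t-s)\big)e^{-\omega s}\nu(ds),\qquad \nu(ds)=\frac{\alpha\,ds}{\Gamma(1-\alpha)s^{1+\alpha}}.$$

Marchaud's inversion formula [11, §6] gives $\mathcal D_0J^\alpha f=f$ at points of continuity of an integrable $f$. Hence Eq. (1) holds pointwise for $t>0$, with $\mathcal D_0$ in place of $\partial_t^\alpha$. Since $\int(1-e^{-\omega s})\nu(ds)=\omega^\alpha$,

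$$\mathcal D_0(e^{\omega t}w)=e^{\omega t}(\mathcal D_\omega+\omega^\alpha)w. \tag{2}$$

We also use the following representation of the Mittag-Leffler function [12], valid for $z\ge0$:

$$E_\alpha(z^\alpha)=\frac{e^z}{\alpha}-\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{e^{-rz}r^{\alpha-1}\,dr}{r^{2\alpha}-2r^\alpha\cos\pi\alpha+1}. \tag{3}$$

It gives $0\le e^z/\alpha-E_\alpha(z^\alpha)\le1/\alpha-1$.

**Lemma 1.** *Let $\Omega=\{0<t\le T,\ x>x_0+vt\}$, where $v\ge0$ and $x_0\ge-\infty$. Let $w$ be bounded and continuous on $\overline\Omega$, and suppose that*
$$\mathcal D_\omega w-w_{xx}+a_1w_x+a_0w\le0\quad\text{in }\Omega,$$
*with $a_1$ bounded and $a_0\ge0$. If $w\le0$ on the lateral boundary and on $\{t\le0,\ x\ge x_0\}$, then $w\le0$ in $\Omega$.*

*Proof.* We have $\mathcal D_\omega e^t=((1+\omega)^\alpha-\omega^\alpha)e^t$. So for large $C$ and any $\epsilon>0$, the function $\tilde w=w-\epsilon(\sqrt{1+x^2}+Ce^t)$ satisfies the strict inequality.

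If $\tilde w$ is positive somewhere in $\Omega$, it attains a positive maximum at some $(x,t)\in\Omega$. Every point $(x,t-s)$ lies in $\Omega$ or in $\{t\le0,\ x\ge x_0\}$, so $\mathcal D_\omega\tilde w\ge0$ at the maximum. Also $\tilde w_x=0$ and $\tilde w_{xx}\le0$ there, a contradiction. Let $\epsilon\to0$. ∎

**Lemma 2.** *Eq. (1) has a unique solution, ordered data give ordered solutions, and $\sup_{t>0}\|u_x\|_\infty<\infty$. If $\ell>0$, $b\ell\le\gamma$ and $\int e^{\ell x}u_0\,dx<\infty$, then*

$$\int e^{\ell x}u(x,t)\,dx\le E_\alpha\big((\ell^2+\gamma)t^\alpha\big)\int e^{\ell x}u_0\,dx, \tag{4}$$

*with equality when $b\ell=\gamma$.*

*Proof.* The bounded solution of $\partial_t^\alpha w=w_{xx}+f$ is $S(t)w_0+\int_0^tP(t-s)f(s)\,ds$, where [13]
$$S(t)=\int_0^\infty\Phi(r)e^{rt^\alpha\partial_x^2}dr,\qquad P(t)=\alpha t^{\alpha-1}\int_0^\infty r\Phi(r)e^{rt^\alpha\partial_x^2}dr.$$
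The Wright function $\Phi$ is a bounded probability density which decays faster than any exponential. By the heat kernel estimates, $S(t)$ and $P(t)$ gain $j\in[0,2)$ derivatives in the Hölder scale, with norms $O(t^{-\alpha j/2})$ and $O(t^{\alpha-1-\alpha j/2})$ on bounded time intervals.

*Existence.* Extend $g$ by zero outside $[0,1]$. Extend $u^p$ to a $C^1$ function $A$ which is affine on each side of $[0,1]$. Picard iteration gives a unique global solution in $BUC$ of

$$u=S(t)u_0+\int_0^t\big[P(t-s)g(u)-b\,\partial_xP(t-s)A(u)\big]ds. \tag{5}$$

The singular Gronwall inequality, applied to $u$ and its translates, shows that $K_T=\sup_{t\le T}\|u_x\|_\infty$ is finite. Thus $f=g(u)-bA'(u)u_x$ is bounded, and $\|u\|_{C^{3/2}}=O(t^{-\alpha/4})$. Then $f$ is Hölder continuous in $x$ with the same bound. It follows that $u\in C((0,T];C^{2+j})$ for small $j>0$, with integrable norm $O(t^{-\alpha(1+j)/2})$. This is the required regularity.

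*Comparison.* First replace $A$ by a mollification. For two solutions $u,\tilde u$ and large $\omega$, Eq. (2) shows that $e^{-\omega t}(u-\tilde u)$ solves a linear equation covered by Lemma 1. So order is preserved. Gronwall's inequality in Eq. (5) lets us remove the mollification. Comparison with $0$ and $1$ gives $0\le u\le1$.

*Gradient bound.* Add $\kappa u$ to both sides of Eq. (1). This multiplies $e^{r\partial_x^2}$ by $e^{-\kappa r}$ in the solution formula. Since $\int_0^\infty e^{-\kappa r}\|\partial_xe^{r\partial_x^2}\|\,dr=\kappa^{-1/2}$,
$$K_T\le\|u_0'\|_\infty+\kappa^{-1/2}(\kappa+\gamma+|\beta|K_T).$$
Taking $\kappa>4\beta^2$ bounds $K_T$ independently of $T$.

*Moment.* The Picard iteration also converges in $L^1(e^{\ell x}dx)$. Integrating Eq. (5) against $e^{\ell x}$ shows that $I=\int e^{\ell x}u\,dx$ solves
$$\partial_t^\alpha I=(\ell^2+\gamma)I-(\gamma-b\ell)\int e^{\ell x}u^p\,dx.$$
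The resolvent kernel of this scalar equation is positive, which gives Eq. (4). ∎

### Second step: the weighted integral

For the rest of this section let $\beta>0$, and put

$$\lambda=\frac{\gamma(1+\delta)}{\beta},\qquad \omega=(\lambda^2+\gamma)^{1/\alpha},\qquad c=\frac\omega\lambda,\qquad \xi=x-ct. \tag{6}$$

Write $\mu(ds)=e^{-\omega s}\nu(ds)$ and
$$\theta=\int s\,\mu(ds)=\alpha\omega^{\alpha-1},\qquad d=c\theta-2\lambda=\alpha b-(2-\alpha)\lambda.$$
Define
$$W(x,t)=e^{-\omega t}\int_{-\infty}^xe^{\lambda y}u(y,t)\,dy,\qquad \mathcal L=\mathcal D_\omega-\partial_x^2+2\lambda\partial_x.$$
Because $b\lambda=\gamma$, the two nonlinear terms of Eq. (1) combine:
$$e^{\lambda x}(\beta u^\delta u_x+\gamma u^p)=b\,(e^{\lambda x}u^p)_x.$$
Integrating Eq. (1) and using Eq. (2), we get for $t>0$

$$\mathcal LW=-be^{\lambda\xi}u^p=-bu^\delta W_x. \tag{7}$$

Suppose that $M=\int e^{\lambda x}u_0\,dx$ is finite and positive. Put $N(t)=W(+\infty,t)$ and $N_\infty=M/\alpha$. Then $N(t)=Me^{-\omega t}$ for $t\le0$, and $N(t)=Me^{-\omega t}E_\alpha(\omega^\alpha t^\alpha)$ for $t\ge0$ by Lemma 2. Hence

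$$\mathcal LN=0,\qquad 0\le N_\infty-N(t)\le N_\infty e^{-\omega t}\qquad(t>0). \tag{8}$$

### Third step: comparison with a wave

For a profile $U$ put $\Pi(\xi)=\int_{-\infty}^\xi e^{\lambda z}U(z)\,dz$. By Fubini's theorem, $\mathcal L\Pi=-be^{\lambda\xi}U^p$ is equivalent to the Bernoulli equation with memory

$$U'(\xi)=\lambda U+bU^p-\int_0^\infty U(\xi+z)k(z)\,dz,\qquad k(z)=e^{\lambda z}\mu\big((z/c,\infty)\big). \tag{9}$$

Section 4 constructs a decreasing Lipschitz solution with

$$U(-\infty)=1,\qquad U(\xi)=e^{-\sigma\xi}\big(1+O(e^{-\delta\sigma\xi})\big)\ \ (\xi\to\infty),\qquad \operatorname{sgn}(\sigma-\lambda)=\operatorname{sgn}d. \tag{10}$$

For a shift $h$ let $U_h=U(\xi-h)$, $W_h=e^{\lambda h}\Pi(\xi-h)$ and $Z=W-W_h$. Then $Z_x=e^{\lambda\xi}(u-U_h)$, so

$$(\mathcal L+V\partial_x)Z=0\quad(t>0),\qquad |Z|\le e^{\lambda\xi}/\lambda, \tag{11}$$

where $V=\beta\int_0^1(ru+(1-r)U_h)^\delta dr$. In particular,

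$$bU_h^\delta\le V\le\beta\max(u,U_h)^\delta. \tag{12}$$

### Fourth step: returning to $u$

If $f$ is $K$-Lipschitz, $|f|\le1\le K$ and $\ell>0$, then

$$f(z)^2\le2Ke^{-\ell z}\sup_{z\le z'\le z+1}\Big|\int_z^{z'}e^{\ell y}f(y)\,dy\Big|. \tag{13}$$

To see this, take $z'=z+|f(z)|/K$. Thus estimates on weighted integrals give pointwise estimates. For example, $0\le W\le N_\infty$ gives

$$u\le Ce^{-\lambda\xi/2}\qquad(t\ge0). \tag{14}$$

## 3 Applications

### 3.1 Fronts of the time fractional generalized Burgers–Fisher equation

Define
$$\beta_*=(1+\delta)\sqrt{\frac{(2-\alpha)\gamma}{\alpha}},\qquad \lambda_L=\sqrt{\frac{\alpha\gamma}{2-\alpha}},\qquad c_L=\frac1{\lambda_L}\Big(\frac{2\gamma}{2-\alpha}\Big)^{1/\alpha}.$$
The number $c_L=\min_{s>0}(s^2+\gamma)^{1/\alpha}/s$ is the linear speed, as in [6]. For $\beta>0$, the sign of $d$ is that of $\beta-\beta_*$.

**Theorem 1.** *Let $\beta\ge\beta_*$, let $\lambda,c$ be given by Eq. (6), and suppose that $0<M=\int e^{\lambda x}u_0\,dx<\infty$. If $\beta>\beta_*$, put*

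$$X(t)=ct+\frac1\lambda\log\frac{M}{\alpha\int e^{\lambda z}U(z)\,dz}. \tag{15}$$

*If $\beta=\beta_*$, put*

$$X(t)=ct-\frac1{2\lambda}\log t+\frac1\lambda\log\frac{M}{\alpha\sqrt{\pi D}},\qquad D=\frac{(2-\alpha)c}{2\lambda}. \tag{16}$$

*Then $u(X(t)+z,t)\to U(z)$ as $t\to\infty$, uniformly on every half-line $z\ge-L$. If $u_0$ is front-like, the convergence is uniform on $\mathbb R$. If $\beta>\beta_*$ and $\int e^{\ell x}u_0\,dx<\infty$ for some $\ell>\lambda$, the convergence on half-lines is exponentially fast.*

**Theorem 2.** *Let $\beta\in\mathbb R$. Put $(\lambda_*,c_*)=(\lambda_L,c_L)$ if $\beta<\beta_*$, and otherwise*
$$\lambda_*=\lambda,\qquad c_*=c=\frac{\beta}{\gamma(1+\delta)}\Big(\gamma+\frac{\gamma^2(1+\delta)^2}{\beta^2}\Big)^{1/\alpha}.$$
*If $u_0$ is front-like and $\int e^{\lambda_*x}u_0\,dx<\infty$, then as $t\to\infty$*
$$\inf_{x\le vt}u\to1\quad(v<c_*),\qquad \sup_{x\ge vt}u\to0\quad(v>c_*).$$

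For $\beta\ge\beta_*$, Theorem 2 follows from Theorem 1. The proofs fall into three cases.

### Case 1: $\beta>\beta_*$

Here $0<d<b$ and $\sigma>\lambda$. Let $h=X(t)-ct$, so that $e^{\lambda h}\Pi(\infty)=N_\infty$. Put
$$Q=N(t)-N_\infty-Z=e^{-\omega t}\int_x^\infty e^{\lambda y}(u-U_h)\,dy.$$
By Eqs. (8) and (11), $(\mathcal L+V\partial_x)Q=0$ for $t>0$, and

$$|Q|\le Ce^{-\omega t}\qquad(x\le0,\ t\ge0). \tag{17}$$

**A decaying barrier.** By Eqs. (12) and (14), there are $L,d_0>0$ such that, for all $t>0$, we have $V-d\ge d_0$ when $\xi\le-L$ and $d-V\ge d_0$ when $\xi\ge L$.

Choose a smooth even convex function $\psi$ with $\psi=0$ on $[-L,L]$ and $\psi'=1$ on $[L+1,\infty)$. Let $B_0=e^{-\epsilon^2t-\epsilon\psi(\xi)}$. Since $\psi$ is Lipschitz and $\mu$ decays exponentially, expansion in $\epsilon$ gives, uniformly,
$$\frac{(\mathcal L+V\partial_x)B_0}{B_0}=\epsilon\big[R(\xi)+\psi''+(d-V)\psi'\big]+O(\epsilon^2),$$
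$$R(\xi)=\int\big(\psi(\xi+cs)-\psi(\xi)-cs\psi'(\xi)\big)\mu(ds)\ge0.$$

The bracket is at least $R+d_0|\psi'|$. This continuous function is at least $d_0$ for $|\xi|\ge L+1$. It is positive everywhere, because $\psi$ is not affine on $[\xi,\infty)$ when $\psi'(\xi)=0$. So it has a positive infimum. We can therefore fix $\epsilon>0$ with $\epsilon<\sigma-\lambda$ and $\epsilon^2+\epsilon c\le\omega$ such that, for some $\kappa>0$,

$$(\mathcal L+V\partial_x)B_0\ge\kappa B_0,\qquad B_0\ge e^{-\omega t-\epsilon x}\qquad(x\ge0,\ t>0). \tag{18}$$

The second inequality uses $\psi(\xi)\le x+ct$.

**The memory of the data.** For $t\le0$, monotonicity of $U$ gives $|Q|\le e^{-\omega t}\rho(x)$, where
$$\rho(x)=\int_x^\infty e^{\lambda y}\big(u_0(y)+U(y-h)\big)dy.$$
Since $\rho(+\infty)=0$, for each $\eta>0$ there is $C_0$ with $\rho(x)\le\eta M+C_0e^{-\epsilon x}$ for $x\ge0$. Set
$$B=\eta N(t)+C_1B_0+C_0e^{-\omega t-\epsilon x}\mathbf 1_{\{t<-1\}}.$$

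For $t>0$, the last term contributes $-C_0e^{-\omega t-\epsilon x}\nu((t+1,\infty))$ to $(\mathcal L+V\partial_x)B$. By Eq. (18), $B$ is a supersolution in $\{x>0,\ t>0\}$ when $C_1$ is large.

For $-1\le t\le0$ and $x\ge0$ we have $B_0\ge e^{-\epsilon(x+c)}$. Hence, for large $C_1$, we also have $B\ge|Q|$ on $\{t\le0,\ x\ge0\}$ and, by Eq. (17), on $x=0$. Lemma 1 applied to $\pm Q-B$, together with Eq. (17), yields
$$\sup_x|Q(x,t)|\le\eta N_\infty+C_\eta e^{-\epsilon^2t}.$$

Thus $Q\to0$ uniformly. By Eq. (13),
$$|u-U_h|^2\le Ce^{-\lambda\xi}\sup_x|Q|,$$
which proves convergence on half-lines. Under the extra moment assumption, choose also $\epsilon<\ell-\lambda$. Then $\eta=0$ is allowed, and the convergence is exponential.

### Case 2: $\beta=\beta_*$

Now $c\theta=2\lambda$ and $\sigma=\lambda$. By Eq. (10), $\Pi(z)-z_+$ is bounded, where $z_+=\max(z,0)$. Since $\alpha\omega^\alpha=2\lambda^2$,
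$$1+\frac{c^2}2\int s^2\mu(ds)=1+\frac{\alpha(1-\alpha)\omega^\alpha}{2\lambda^2}=2-\alpha=\theta D.$$

For large $T$ put $\tau=t/T$ and $\eta=(\xi-\xi_0)/\sqrt T$. Replacing $t$ by $t-s$ moves $(\eta,\tau)$ to $(\eta+cs/\sqrt T,\ \tau-s/T)$. If $F(\eta,\tau)$ has bounded derivatives of orders one to three on $\mathbb R^2$, Taylor's formula gives, uniformly in $x$, $t$ and $\xi_0$,

$$T\mathcal LF=\theta(F_\tau-DF_{\eta\eta})+O(T^{-1/2}). \tag{19}$$

The terms in $F_\eta$ cancel because $c\theta=2\lambda$.

**The region ahead of the front.** We claim that

$$\sup_x\Big|W(x,t)-N_\infty\operatorname{erf}\frac{\xi_+}{\sqrt{4Dt}}\Big|\to0\qquad(t\to\infty). \tag{20}$$

Take $\xi_0=0$. Take $\epsilon\in(0,1)$ so small that $N_\infty\operatorname{erfc}\big(1/(\epsilon\sqrt{8D})\big)\le\epsilon$. Choose a smooth nondecreasing function $\vartheta\ge\epsilon^4/2$ with $\vartheta(\tau)=\tau+\epsilon^4$ for $\tau\ge0$, constant for $\tau\le-1$. Define
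$$B^-=(1-\epsilon)N(t)-N_\infty\operatorname{erfc}\frac{\eta-\epsilon}{\sqrt{4D\vartheta}}-\epsilon\vartheta,$$
$$B^+=N(t)-N_\infty\operatorname{erfc}\frac{\eta+2\epsilon}{\sqrt{4D\vartheta}}+\epsilon(1+\vartheta).$$
By Eqs. (8) and (19), $T\mathcal LB^\pm=\pm\epsilon\theta+O(T^{-1/2})$ for $t>0$. We compare $B^\pm$ with $W$, which solves $(\mathcal L+bu^\delta\partial_x)W=0$.

On $\{\eta>\epsilon,\ 0<t\le T\}$, Eq. (14) makes $u^\delta$ exponentially small in $\sqrt T$. So $B^-$ is a subsolution for large $T$. On the lateral boundary, $B^-\le0\le W$. For $t\le0$ and $x\ge\epsilon\sqrt T$, we have $W=e^{-\omega t}W(x,0)\ge(1-\epsilon)N(t)$ when $T$ is large. Lemma 1 gives $B^-\le W$.

On $\{\eta>-\epsilon,\ 0<t\le T\}$, the function $B^+$ is a supersolution for large $T$, since $B^+_x\ge0$. For $\tau\le\epsilon^4$ and $\eta\ge-\epsilon$, the choice of $\epsilon$ gives $B^+\ge N(t)\ge W$. On the rest of the lateral boundary, for large $T$,
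$$B^+\ge N(t)-N_\infty+\epsilon\ge e^{-\lambda\epsilon\sqrt T}/\lambda\ge W.$$
Lemma 1 gives $W\le B^+$.

Put $t=T$, let $T\to\infty$, and then let $\epsilon\to0$. For each $\eta>0$ we obtain
$$W(cT+\eta\sqrt T,T)\to N_\infty\operatorname{erf}\big(\eta/\sqrt{4D}\big).$$
Since $W$ is monotone in $x$ with values in $[0,N_\infty]$, Eq. (20) follows.

**The front.** Near the front $W$ is only of size $T^{-1/2}$, so we need a finer estimate. Let $a=N_\infty/\sqrt{\pi D}$ and
$$\Pi_T(z)=\int_{-\infty}^ze^{\lambda y}u(X(T)+y,T)\,dy=\frac{\sqrt T}{a}\,W(X(T)+z,T).$$
Fix $j\ne0$, $L>0$ and a new $\epsilon>0$. In Eq. (11) take $h=X(T)-cT+j$, so that $e^{\lambda h}=ae^{\lambda j}/\sqrt T$. Take $\xi_0=h-L$.

We have $N_\infty\operatorname{erf}(\eta/\sqrt{4D\tau})/\eta\to a$ as $(\eta,\tau)\to(0,1)$. Hence there is $r\in(0,1/4)$, depending on $j$, such that
$$\operatorname{sgn}(j)\Big(N_\infty\operatorname{erf}\frac{\eta}{\sqrt{4D\tau}}-ae^{\lambda j}\eta\Big)\le0$$
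on $\mathcal R=\{0\le\eta\le2r,\ 1-2r\le\tau\le1\}$. Moreover $\xi_0=O(\log T)$, and $W_h=ae^{\lambda j}\eta+o(1)$ on $\mathcal R$. So Eq. (20) gives

$$\operatorname{sgn}(j)Z\le o(1)\quad\text{uniformly on }\mathcal R. \tag{21}$$

Let $F$ be smooth and compactly supported, with $F=1-\tau+(\eta-\eta^2)/D$ on $\mathcal R$. On $\mathcal R$ we have $F_\tau-DF_{\eta\eta}=1$ and $F_\eta\ge0$, and $F>0$ except at $(0,1)$. We claim that for large $T$
$$w=\operatorname{sgn}(j)Z-e^{\lambda(h-L)}/\lambda-\epsilon F\le0\quad\text{on }\mathcal R.$$

Otherwise $w$ has a positive maximum over $\mathcal R$ at some $(x_1,t_1)$. At this point $\eta>0$ by Eq. (11), while $\eta\le r$ and $\tau\ge1-r$ by Eq. (21). Thus $w_x=0$ and $w_{xx}\le0$ there, and $(x_1,t_1-s)$ stays in $\mathcal R$ for $s\le r\sqrt T/c$. For all $s>0$,
$$w(x_1,t_1-s)\le C(1+s)+Me^{\omega(s-t_1)},$$
because $W\le N$ and $\Pi$ grows linearly. Therefore, at $(x_1,t_1)$,
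$$(\mathcal L+V\partial_x)w\ge-\int_{r\sqrt T/c}^\infty\big(C(1+s)e^{-\omega s}+Me^{-\omega t_1}\big)\nu(ds)=-o(1/T).$$
But Eqs. (11) and (19), with $V\ge0$, give $(\mathcal L+V\partial_x)w\le-\epsilon\theta/(2T)$. This contradiction proves the claim.

At $t=T$ the claim reads

$$\operatorname{sgn}(j)\big[\Pi_T(z)-e^{\lambda j}\Pi(z-j)\big]\le\frac{e^{\lambda(j-L)}}\lambda+\frac{\epsilon(z-j+L)}{aD} \tag{22}$$

for $0\le z-j+L\le2r\sqrt T$. Let $T\to\infty$, $\epsilon\to0$, $L\to\infty$ and $j\to0^\pm$, in this order. We get $\Pi_T(z)\to\Pi(z)$ for every $z$. The functions $u(X(T)+\cdot,T)$ are uniformly Lipschitz, so they converge to $U$ locally uniformly.

Taking $j=L=\epsilon=1$ in Eq. (22) gives $\Pi_T(z)\le C(1+z)$ for $0\le z\le2r\sqrt T$. This bound persists for larger $z$, since $\Pi_T\le N_\infty\sqrt T/a$. By Eq. (13),
$$u(X(T)+z,T)^2\le C(1+z)e^{-\lambda z}\qquad(z\ge0).$$
Hence the convergence is uniform on half-lines.

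**Front-like data in Cases 1 and 2.** Choose a nonzero nonincreasing datum $\tilde u_0\le u_0$. Its solution $\tilde u\le u$ is nonincreasing in $x$, by comparison with its translates. We have just shown that $\tilde u(X(t)+z,t)\to U(z+z_0)$ for some constant $z_0$. Consequently
$$\liminf_{t\to\infty}\ \inf_{z\le-L}u(X(t)+z,t)\ge U(z_0-L).$$
The right side tends to $1$ as $L\to\infty$. This completes the proof of Theorem 1. ∎

### Case 3: $\beta<\beta_*$

Here $b\lambda_L<\gamma$. Eqs. (3), (4) and (13) give $u^2\le Ce^{-\lambda_L(x-c_Lt)}$, which is the upper bound in Theorem 2. The following lemma supplies the lower bound. It adapts the compactly supported subsolutions of Aronson and Weinberger [14].

**Lemma 3.** *For every $\beta\in\mathbb R$, every front-like $u_0$ and every $v'<c_L$, we have $\inf_{x\le v't}u\to1$.*

*Proof.* Fix $v$ with $\max(v',0)<v<c_L$. The function $s^2+\gamma-(vs)^\alpha$ attains its minimum $\Delta>0$ at some $\ell>0$. At that point $v\int s\,\mu_1(ds)=2\ell$, where $\mu_1(ds)=e^{-v\ell s}\nu(ds)$.

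Put $y=x-vt-x_1$, $\eta=y/L$ and $\varphi(\eta)=(1-\eta^2)_+^2$. For $|\eta|\le1$, with one-sided second derivatives at the ends,
$$(\mathcal D_0-\partial_x^2-\gamma)(e^{-\ell y}\varphi)=-e^{-\ell y}\big[\Delta\varphi+L^{-2}\varphi''+R_L\big],$$
$$R_L=\int\Big(\varphi\big(\eta+\tfrac{vs}L\big)-\varphi(\eta)-\tfrac{vs}L\varphi'(\eta)\Big)\mu_1(ds)=O(L^{-2}).$$

For $3/4\le|\eta|\le1$ we have $\varphi''>2$, and the integrand is nonnegative for $vs/L\le1/6$ by convexity. Hence $R_L\ge-o(L^{-2})$ there. For $|\eta|\le3/4$ the term $\Delta\varphi$ dominates. So the bracket is at least $L^{-2}$ once $L$ is large.

Fix such an $L$. The nonlinear terms of Eq. (1), evaluated on $\underline u=\epsilon e^{-\ell y}\varphi$, are $O(\epsilon^p)$. For small $\epsilon$, $\underline u$ is therefore a strict subsolution on the strip $|y|\le L$.

After decreasing $\epsilon$, there is $x_0$ such that $\underline u<u$ on the part $t\le0$ of the strip whenever $x_1\le x_0$. At a first contact point in the strip we would have $u_x=\underline u_x$, $u_{xx}\ge\underline u_{xx}$ and $\mathcal D_0u\le\mathcal D_0\underline u$. This contradicts strictness. Hence $u\ge\epsilon$ for $x\le x_0+vt$, $t\ge0$.

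Now suppose that $u(x_n,t_n)\le1-\kappa$, where $\kappa>0$, $t_n\to\infty$ and $x_n\le v't_n$. Take a smooth $\zeta:\mathbb R^2\to[0,1]$ which vanishes at the origin and equals $1$ outside the unit disc. Set
$$\zeta_n=\zeta\big((x-x_n)/\sqrt{t_n},\ (t-t_n)/\sqrt{t_n}\big).$$
The global minimum of $u+\zeta_n$ is attained within distance $\sqrt{t_n}$ of $(x_n,t_n)$. For large $n$ we have $\epsilon\le u\le1-\kappa$ at this minimum. There Eq. (1) gives
$$g(u)\le|\mathcal D_0\zeta_n|+|\partial_x^2\zeta_n|+|\beta|\,|\partial_x\zeta_n|=O(t_n^{-\alpha/2}),$$
which contradicts $\min_{[\epsilon,1-\kappa]}g>0$. This proves Lemma 3 and Theorem 2. ∎

### 3.2 Consequences

**Corollary.** *Let $F:\mathbb R\to[0,1]$ have a positive lower limit at $-\infty$ or at $+\infty$. If $F(k_1x-k_2t^\alpha)$, with $k_1\ne0$, is a solution of Eq. (1), then $F\equiv1$.*

*Proof.* After the reflection $(x,\beta)\to(-x,-\beta)$ if necessary, the datum is front-like. By Lemma 3, $u\to1$ along every curve $k_1x-k_2t^\alpha=\text{const}$. ∎

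In particular, the kink joining $1$ to $0$ in [1] does not solve Eq. (1) with the Caputo derivative.

The hypothesis $M<\infty$ in Theorem 1 is sharp. If $M=\infty$, then $u_0$ lies above data with arbitrarily large finite moments. By comparison, $u(X(t)+z,t)\to1$ for every $z$, whatever constant term is used in Eq. (15) or Eq. (16).

As an example, take $\alpha=\frac12$ and $\gamma=\delta=1$, so that $\beta_*=2\sqrt3$. For $\beta=4$ the speed is $25/8$. For $\beta=2\sqrt3$ the front is at
$$X(t)=\frac{16\sqrt3}{9}\,t-\frac{\sqrt3}{2}\log t+\sqrt3\,\log\Big(\frac1{\sqrt\pi}\int e^{x/\sqrt3}u_0\,dx\Big).$$

## 4 Exact power series solutions

We now solve Eq. (9) for every $\beta>0$ and prove Eq. (10). Fubini's theorem gives
$$\int_0^\infty e^{-sz}k(z)\,dz=\frac{(cs)^\alpha-\omega^\alpha}{s-\lambda}\qquad(s\ge0),$$
understood by continuity at $s=\lambda$. In particular $\int k=\lambda+b$. Define
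$$\chi(s)=s+\lambda-\int_0^\infty e^{-sz}k(z)\,dz=\frac{s^2+\gamma-(cs)^\alpha}{s-\lambda}.$$
Then $\chi(0)=-b$ and $\chi'\ge1$, so $\chi$ has exactly one positive zero $\sigma$. Since $\chi(\lambda)=-d$, the sign of $\sigma-\lambda$ is that of $d$.

We look for

$$U(\xi)=e^{-\sigma\xi}H(\zeta),\qquad H(\zeta)=\sum_{n=0}^\infty q_n\zeta^n,\qquad \zeta=e^{-\delta\sigma\xi},\qquad q_0=1. \tag{23}$$

Write $\chi_n=\chi((1+n\delta)\sigma)\ge n\delta\sigma$. Substitution in Eq. (9) gives

$$q_n=-\frac{b}{\chi_n}\,[\zeta^{n-1}]H^p\qquad(n\ge1), \tag{24}$$

where $[\zeta^m]$ denotes the coefficient of $\zeta^m$. Thus $q_1=-b/\chi_1$ and $q_2=pb^2/(\chi_1\chi_2)$.

**Convergence.** Consider the Banach algebra of series with norm $\sum|q_n|r^n$. By the binomial series, $H\mapsto H^p$ is bounded and Lipschitz on the ball $\|H-1\|\le\frac12$, with constants independent of $r$. The map
$$H\mapsto1-b\sum_{n\ge1}\chi_n^{-1}\big([\zeta^{n-1}]H^p\big)\zeta^n$$
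therefore sends this ball within $O(r)$ of $1$ and has Lipschitz constant $O(r)$. It is a contraction for small $r$. So Eq. (23) converges and solves Eq. (9) for large $\xi$, where $0<U<1$ and $U'<0$.

**Continuation.** The right side of Eq. (9) involves only values on $[\xi,\infty)$, and $k$ is integrable. Picard iteration therefore continues $U$ uniquely to the left as long as it stays positive and bounded. Differentiation gives
$$U''=(\lambda+\beta U^\delta)U'-\int_0^\infty U'(\xi+z)k(z)\,dz.$$
At a rightmost zero of $U'$ we would have $U''>0$, although $U'<0$ to its right. So $U'<0$ throughout. If $U(\xi)=1$, Eq. (9) would give $U'(\xi)=\int(1-U(\xi+z))k(z)\,dz>0$, which is also impossible.

Hence $U$ is global, decreasing and Lipschitz, with a limit $U_-\in(0,1]$ at $-\infty$. By Eq. (9), $U'\to b(U_-^p-U_-)$ there, so $U_-=1$. This proves Eq. (10).

Differentiating $\mathcal L\Pi=-be^{\lambda\xi}U^p$ shows that $U(x-ct)$ solves
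$$\mathcal D_0u+\beta u^\delta u_x-u_{xx}=\gamma u(1-u^\delta)$$
exactly on $\mathbb R^2$. It is thus an asymptotic traveling wave in the sense of [6].

Finally, $k(z)\ge Cz^{-1-\alpha}$ for $z\ge1$, with $C>0$. For $\xi\le-1$, Eq. (9) then gives
$$bU(1-U^\delta)\ge\big(U(-1)-U(0)\big)\int_{|\xi|}^\infty k(z)\,dz\ge C'|\xi|^{-\alpha}.$$
So $U$ does not approach $1$ exponentially, and $U^\delta$ is not a rational function of an exponential. No finite Kudryashov ansatz can produce this wave.

## 5 Conclusion

Fronts of the time fractional generalized Burgers–Fisher equation advance linearly in time, and Theorem 2 gives their exact speed for every $\beta$. Convection accelerates them precisely when $\beta>(1+\delta)\sqrt{(2-\alpha)\gamma/\alpha}$. At and above this threshold, the solution converges to the wave determined by Eqs. (23) and (24). Its position is given by Eq. (15) or Eq. (16) and depends on the data only through one exponential moment. Below the threshold we have determined the speed, but not the limiting shape or the logarithmic correction.
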